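\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Fixed subgroups are relatively quasiconvex]{A short proof that fixed
subgroups are relatively quasiconvex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minasyan and Osin proved that if a finitely generated group is hyperbolic
relative to subgroups that are not themselves relatively hyperbolic, then each
of its automorphisms has a relatively quasiconvex fixed subgroup. We give a
short proof of this theorem. Once the automorphism is known to respect the
peripheral structure, the only geometric fact we use is that relative geodesic
triangles are thin in the word metric.
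\end{abstract}

\maketitle

\section{Introduction}

The \emph{fixed subgroup} of an automorphism $\phi$ of a group $G$ is
\[
\Fix(\phi)=\{g\in G\mid \phi(g)=g\}.
\]
It is finitely generated when $G$ is free of finite rank, by a theorem of
Gersten \cite{Ger}. Cooper \cite{Coo} gave a geometric proof, which Paulin
\cite{Pau} extended to hyperbolic groups. Neumann \cite{Neu} showed that in a
hyperbolic group $\Fix(\phi)$ is even quasiconvex; see \cite{Fio} for a later
proof using coarse medians.

A nontrivial group is called \emph{NRH} if it is not hyperbolic relative to any
collection of proper subgroups. The purpose of this note is to give a simpler
proof of the following generalization of Neumann's theorem.

\begin{thm}[Minasyan--Osin \cite{MO}]\label{main}
Suppose that a finitely generated group $G$ is hyperbolic relative to a family
of NRH subgroups, and let $\phi\in\Aut(G)$. Then $\Fix(\phi)$ is a relatively
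quasiconvex subgroup of $G$.
\end{thm}

Consequences for the structure of $\Fix(\phi)$ can be found in \cite{MO}, and a
version for endomorphisms in \cite{MS}. As in \cite{MO}, the NRH hypothesis
serves only to show that $\phi$ respects the peripheral structure, and the proof
applies to every automorphism with this property. We do not address the
question, raised in \cite{MO}, of what happens without it.

The simplest earlier proof of Theorem \ref{main} known to us is the original
one. It uses bounded coset penetration to compare each peripheral edge of a
geodesic with its image under $\phi$. Geodesics on which no long peripheral edge
stays in its coset are controlled by an induction, and triangles with a large
central coset are treated separately. These tools are then used twice: to
generate $\Fix(\phi)$ by elements of bounded relative length, and to deduce
quasiconvexity.

None of these steps occurs below. We use two observations instead. Let $k,l$ be
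fixed by $\phi$. First, the vertex at which a relative geodesic $[1,k]$ leaves a
neighbourhood of $[1,l]$ is close to $\Fix(\phi)$ (Lemma \ref{departure}). This
holds whether or not the triangle has a central coset. Second, for all but
finitely many $k$, one can choose $l$ from a fixed finite set so that this
vertex is far from $1$ (Lemma \ref{net}). Together they show that a distant
vertex of $[1,k]$ is much closer to $\Fix(\phi)$ than to $1$, and the theorem
follows.

The strategy has its roots in \cite{Coo,Pau,Neu}. We take from those papers the
idea that branch points between fixed elements are almost fixed, and the idea of
producing branch points by a finiteness argument. Both are also used in
\cite{MO}. What is new here, as far as we know, is the use of the departure
vertex in place of a centre of the triangle, and the resulting one-step proof in
the relative setting.

Section \ref{prelim} states the three results that we quote. Section \ref{tech}
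contains standard facts, with proofs. The argument just outlined occupies
Section \ref{proof}.

\section{Preliminaries}\label{prelim}

\noindent\textbf{Notation.}
Throughout, $G$ is a group with a finite symmetric generating set $X$, and $G$
is hyperbolic relative to a family $\{P_\lambda\}_{\lambda\in\Lambda}$ of
\emph{peripheral subgroups} in the sense of \cite{Osi}. We write $\Gamma$ for
the Cayley graph of $G$ with respect to
$X\sqcup\bigsqcup_\lambda(P_\lambda\setminus\{1\})$. We write $d$ for the word
metric with respect to $X$ alone, and put $|g|=d(1,g)$.

\emph{Paths and geodesics are taken in $\Gamma$, whereas distances and
neighbourhoods always refer to $d$.} A path is identified with its sequence of
vertices. A point is \emph{$r$-close} to a set if its distance from the set is
at most $r$. The symbol $[x,y]$ stands for an arbitrary geodesic from $x$ to
$y$. If $x$ and $y$ lie on a geodesic that has already been chosen, it stands
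for the subpath between them. Note that $[x,y]$ has at most $d(x,y)$ edges.

\begin{defn}[\textbf{Relatively quasiconvex subgroups}]
A subgroup $F\le G$ is \emph{relatively quasiconvex} if there is $\sigma\ge0$
such that every vertex of every geodesic $[g,h]$ with $g,h\in F$ is
$\sigma$-close to $F$.
\end{defn}

This property does not depend on $X$ \cite[Prop.~4.10]{Osi}.

\medskip
\noindent\textbf{Relatively hyperbolic groups.}
Our main tool is the thinness of triangles.

\begin{lem}[{\cite[Thm.~3.26]{Osi}}]\label{thin}
There is $\nu\ge 0$ such that, for all $x,y,z\in G$, every vertex of $[x,y]$ is
$\nu$-close to $[x,z]\cup[z,y]$.
\end{lem}

Drawing a diagonal, we see that every vertex on a side of a geodesic
quadrilateral is $2\nu$-close to the union of the other three sides.

Apart from the finiteness of $\Lambda$, the next two results are needed only for
Lemma \ref{respect}.

\begin{lem}[{\cite[Thms.~1.1, 1.4 and Lemma 5.4]{Osi}}]\label{periph}
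The set $\Lambda$ is finite, and each $P_\lambda$ is finitely generated and
undistorted in $G$. Two distinct subgroups that are conjugates of peripheral
subgroups have finite intersection.
\end{lem}

\begin{lem}[{\cite[Thm.~1.8]{DS}}]\label{undist}
A finitely generated undistorted subgroup $K\le G$ is hyperbolic relative to a
collection of subgroups of the form $K\cap g^{-1}P_\lambda g$, where $g\in G$
and $\lambda\in\Lambda$.
\end{lem}

\section{Technical lemmas}\label{tech}

\begin{defn}[\textbf{Respecting the peripheral structure}]
An automorphism of $G$ \emph{respects the peripheral structure} if it permutes
the conjugacy classes of the peripheral subgroups.
\end{defn}

The following reduction, and its proof, are as in \cite[Lemma 3.2]{MO}.

\begin{lem}\label{respect}
If all $P_\lambda$ are NRH, then every $\phi\in\Aut(G)$ respects the peripheral
structure.
\end{lem}

\begin{proof}
Let $\mathcal P$ be the set of conjugates of peripheral subgroups, and let
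$P\in\mathcal P$. Automorphisms are bi-Lipschitz for $d$, so $\phi(P)$ is
finitely generated and undistorted. It is also NRH, so Lemma \ref{undist} gives
$Q\in\mathcal P$ with $\phi(P)\le Q$. In the same way $\phi^{-1}(Q)\le P'$ for
some $P'\in\mathcal P$. Thus $P\le\phi^{-1}(Q)\le P'$. The group $P$ is
infinite, because a finite group is hyperbolic relative to its trivial subgroup.
Hence $P=P'$ by Lemma \ref{periph}, and $\phi(P)=Q$. The same applies to
$\phi^{-1}$.
\end{proof}

Next we need a form of the Morse lemma. The two cases we use are known; see
\cite[Prop.~3.15]{Osi} and \cite[Lemma 8.8]{Hru}. The usual proof for hyperbolic
spaces \cite[III.H.1.6--1.7]{BH} derives both at once from Lemma \ref{thin}.

\begin{lem}\label{morse}
For every $\kappa\ge1$ there is $D(\kappa)$ with the following property. If
$c=(x_0,\dots,x_n)$ is a path with $|i-j|\le\kappa\,(d(x_i,x_j)+1)$ for all
$i,j$, then every vertex of $[x_0,x_n]$ is $D(\kappa)$-close to $c$.
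\end{lem}

\begin{proof}
Repeated bisection and Lemma \ref{thin} show that a geodesic joining the ends of
a path with at most $2^m$ edges lies in the $m\nu$-neighbourhood of that path.
So there is a least integer $D\ge0$ such that, for every subpath $c'$ of $c$,
all geodesics joining the ends of $c'$ lie in the $D$-neighbourhood of $c'$. We
bound $D$ in terms of $\kappa$. After passing to a subpath, we may assume that
$d(v,c)=D$ for some vertex $v$ of $[x_0,x_n]$.

Take the shortest subpath of $c$ containing all vertices of $c$ that are
$2D$-close to $v$, and extend it by one edge at each end where this is possible.
Call the result $c_2$ and write $c=c_1c_2c_3$. Then $c_2$ has at most
$N=\kappa(4D+1)+2$ edges. Each of $c_1,c_3$ is either a single vertex or at
distance more than $2D$ from $v$.

By thinness of quadrilaterals, $v$ is $2\nu$-close to a geodesic joining the
ends of some $c_i$. If $c_i$ is a single vertex, then $D\le2\nu$. If
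$d(v,c_i)>2D$, then $2D<2\nu+D$. Otherwise $i=2$, and
$D\le 2\nu+\nu\lceil\log_2N\rceil$. Each of these inequalities bounds $D$.
\end{proof}

From now on $\phi$ is an automorphism that respects the peripheral structure.

\begin{lem}\label{basic}
There is $\delta\ge\nu$ such that the following hold for all $x,y,w\in G$ and
$r\ge0$.
\begin{enumerate}
\item[(a)] If $w$ is $r$-close to $[x,y]$, then
$d(x,w)+d(w,y)\le d(x,y)+2r+\delta$.
\item[(b)] For $\psi=\phi^{\pm1}$, the set $\psi([x,y])$ lies in the
$\delta$-neighbourhood of $[\psi(x),\psi(y)]$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Lemma \ref{morse}, $w$ is $(r+D(1))$-close to a vertex of a shortest path
from $x$ to $y$ labelled by letters of $X$. So any $\delta\ge2D(1)$ will do.

(b) Let $v_0,\dots,v_m$ be the vertices of $[\psi(x),\psi(y)]$, and put
$y_i=\psi^{-1}(v_i)$. Each $y_i^{-1}y_{i+1}$ lies in the finite set
$\psi^{-1}(X)$ or in one of the finitely many subgroups $\psi^{-1}(P_\lambda)$,
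which are conjugates of peripheral subgroups. Hence there is $M\ge1$, depending
only on $\phi$, such that $y_i$ can be joined to $y_{i+1}$ by a path with at
most $M$ edges whose vertices are $M$-close to $\{y_i,y_{i+1}\}$. Enlarge $M$ so
that $\phi^{\pm1}$ are $M$-Lipschitz for $d$. Then
\[
|i-j|\le d(v_i,v_j)\le M\,d(y_i,y_j).
\]
These paths concatenate to a path $c$ from $x$ to $y$, in which any two vertices
$p,q$ are at most $M\bigl(M(d(p,q)+2M)+2\bigr)$ edges apart. So Lemma
\ref{morse} applies to $c$ with $\kappa=2M^3+2M$, and $[x,y]$ lies in the
$(D(\kappa)+M)$-neighbourhood of $\{y_0,\dots,y_m\}$. Applying $\psi$, we obtain
(b) for any $\delta\ge M(D(\kappa)+M)$.
\end{proof}

\section{Relative quasiconvexity of the fixed subgroup}\label{proof}

Put $F=\Fix(\phi)$ and fix $\delta$ as in Lemma \ref{basic}. The first lemma is
the only place where we use that the elements of $F$ are fixed.

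\begin{lem}\label{departure}
There is $\mu\ge0$ with the following property. Let $k,l\in F$, and suppose that
$u$ is the first vertex of $[1,k]$ that is not $\delta$-close to $[1,l]$. Then
$d(u,F)\le\mu$.
\end{lem}

\begin{proof}
In this proof \emph{near} means within a distance bounded independently of $k$,
$l$ and the chosen geodesics, and $\approx$ means equality up to an additive
error bounded in the same way. Since $\phi^{\pm1}$ are Lipschitz, Lemma
\ref{basic} says that if $w$ is near $[x,y]$, then
\begin{gather}
d(x,w)+d(w,y)\approx d(x,y), \label{add}\\
\psi(w)\text{ is near }[\psi(x),\psi(y)]\quad\text{for }\psi=\phi^{\pm1}.
\label{inv}
\end{gather}

We claim that $\phi(u)$ is near $u$. By Lemma \ref{thin}, $u$ is near $[k,l]$.
As $1,k,l$ are fixed, \eqref{inv} shows that each of $\phi(u)$ and
$\phi^{-1}(u)$ is near both $[1,k]$ and $[k,l]$. There are two cases, according
to where they are situated along $[1,k]$.

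\smallskip
\emph{Case 1. For some $\psi=\phi^{\pm1}$, the point $\psi(u)$ is near a vertex
of $[1,k]$ that precedes $u$.}
By the choice of $u$, the point $\psi(u)$ is near $[1,l]$, and by \eqref{inv} so
is $u$. Thus $u$ and $\psi(u)$ are near all three sides of the triangle. For any
such point $w$, applying \eqref{add} to the three sides gives
\[
2|w|\approx|k|+|l|-d(k,l).
\]
Hence $|\psi(u)|\approx|u|$. Since $\psi(u)$ is near $[1,u]$, we also have
$|\psi(u)|+d(\psi(u),u)\approx|u|$. So $\psi(u)$ is near $u$, and therefore
$\phi(u)$ is near $u$.

\smallskip
\emph{Case 2. Both $\phi(u)$ and $\phi^{-1}(u)$ are near $[u,k]$.}
Applying \eqref{inv} to the point $\phi^{-1}(u)$, we find that $u$ is near
$[\phi(u),k]$. Now \eqref{add} gives
\begin{align*}
d(u,\phi(u))+d(\phi(u),k)&\approx d(u,k),\\
d(\phi(u),u)+d(u,k)&\approx d(\phi(u),k).
\end{align*}
Adding these yields $d(u,\phi(u))\approx0$, which proves the claim.

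\smallskip
We finish as in \cite[Lemma 3]{Neu}. By the claim, $u^{-1}\phi(u)$ lies in a
finite set independent of $u$. If $u^{-1}\phi(u)=w^{-1}\phi(w)$, then
$uw^{-1}\in F$. So all possible vertices $u$ lie in finitely many cosets
$Fw_1,\dots,Fw_s$, and we can take $\mu=\max_i|w_i|$.
\end{proof}

The second lemma holds for any subset of $G$. It is a finite substitute for the
compactness of Bowditch's boundary \cite{Bow}.

\begin{lem}\label{net}
For every $r\ge0$ there is a finite set $L\subseteq F$ with the following
property. For each $k\in F\setminus L$ there is $l\in L$ such that all vertices
$w$ of $[k,l]$ satisfy $|w|>r$.
\end{lem}

\begin{proof}
Let $B=\{a\in G\mid |a|\le r+2\nu\}$. By a \emph{cell} we mean a singleton
$\{ax\}$ or a coset $aP_\lambda$, where $a\in B$, $x\in X$ and
$\lambda\in\Lambda$. There are finitely many cells, and two elements of the same
cell are equal or adjacent in $\Gamma$.

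For each $k\in F\setminus B$ choose a geodesic $[1,k]$, and let $b_k$ be the
vertex following its last vertex in $B$. Then $b_k$ lies in a cell, and
$[b_k,k]$ misses $B$. For each cell that contains some $b_k$, select one such
$k$. Let $L$ consist of the selected elements together with $F\cap B$.

If $k\in F\setminus L$, then $b_k$ and $b_l$ lie in the same cell for some
selected $l$. The geodesic $[b_k,b_l]$ has no vertices other than its ends, so
$[k,b_k]\cup[b_k,b_l]\cup[b_l,l]$ misses $B$. Every vertex $w$ of $[k,l]$ is
$2\nu$-close to this union, and hence $|w|>r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{respect}, the preceding lemmas apply to $\phi$. Take $\mu$ from
Lemma \ref{departure}, and take $L$ from Lemma \ref{net} with $r=\mu+4\delta$.
Put $m=\max\{|l|\mid l\in L\}$.

Let $v_0$ be a vertex of a geodesic $[g,h]$ with $g,h\in F$. We show that
$d(v_0,F)\le m+4\delta$. After translating by an element of $F$, we may assume
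that $d(v_0,F)=|v_0|$. By Lemma \ref{thin}, $v_0$ is $\delta$-close to a vertex
$v$ of $[1,k]$ for some $k\in\{g,h\}$. Then
\begin{equation}\label{nearest}
|v|\le d(v,F)+2\delta,
\end{equation}
and it suffices to show that $|v|\le m+3\delta$. By Lemma \ref{basic}(a), this
holds if $v$ is $\delta$-close to a geodesic $[1,l]$ with $l\in L$.

Suppose that there is no such geodesic. Then $k\notin L$; let $l\in L$ be given
by Lemma \ref{net}. The first vertex $u$ of $[1,k]$ that is not $\delta$-close
to $[1,l]$ exists and lies on $[1,v]$. By Lemma \ref{thin} it is $\delta$-close
to $[k,l]$, so $|u|>r-\delta=\mu+3\delta$. On the other hand, Lemma
\ref{basic}(a), inequality \eqref{nearest} and Lemma \ref{departure} give
\[
|u|+d(u,v)\;\le\;|v|+\delta\;\le\;d(v,F)+3\delta\;\le\;d(u,v)+\mu+3\delta .
\]
Thus $|u|\le\mu+3\delta$, a contradiction. Hence $F$ is relatively quasiconvex,
with $\sigma=m+4\delta$.
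\end{proof}

\end{document}
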